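# The Becker–Gottlieb transfer: uniqueness, and the complete obstruction to functoriality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that naturality, additivity and normalization characterize the refined Becker–Gottlieb transfer on all fibrations with finite base and finitely dominated fibers. This answers a question of Klein and Williams, and removes the bundle hypothesis from the theorem of Becker and Schultz. We then determine when transfers compose. If a fibration has connected fibers with finite fundamental group, transfers compose over it, after every base change, if and only if its fiberwise THH Euler characteristic comes from the constant loops. Finally, we show that the transfer of smooth bundles has no functorial extension to fibrations, in any nonzero homology theory.

## 1. Introduction

Call a space *finite* if it has the homotopy type of a finite complex. A *local system* will always mean a parametrized spectrum whose values are finite spectra. For a parametrized spectrum $N$ over $B$, let $\Gamma(B;N)$ be the group of homotopy classes of sections.

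Let $p:E\to B$ have finitely dominated fibers, and let $S_B[E]$ be the local system $b\mapsto\Sigma^\infty_+E_b$. The *refined transfer*
$$t(p)\in\Gamma(B;S_B[E])$$
is the trace of the fiberwise diagonal. Pushing forward along $B\to *$ gives the Becker–Gottlieb transfer $p^!:\Sigma^\infty_+B\to\Sigma^\infty_+E$ [BG].

### Uniqueness

Becker and Schultz [BS] characterized $p^!$ by four axioms: naturality, normalization, products and additivity. Their theorem requires a fiber bundle structure with compact fibers. Klein and Williams [KW] proved the analogue for $t(p)$, for fibrations equivalent to bundles of compact topological manifolds. For general fibrations they showed that the axioms determine the image of $t(p)$ in the stable cohomotopy of $B$. They left open whether the axioms determine $t(p)$ itself.

Let $\mathcal F$ be either the class of finite spaces or the class of finitely dominated spaces. An *$\mathcal F$-fibration* has finite base and fibers in $\mathcal F$. For a spectrum $R$, an *$R$-valued transfer* assigns to each $\mathcal F$-fibration $E\to B$ a class $\tau(E)\in\Gamma(B;R\otimes S_B[E])$, subject to two axioms.

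* **Naturality.** $\tau$ is compatible with base change and fiberwise equivalences.
* **Additivity.** If $E=E_1\cup_{E_0}E_2$ is a homotopy pushout of $\mathcal F$-fibrations over $B$, then $\tau(E)=\tau(E_1)+\tau(E_2)-\tau(E_0)$, all classes being pushed forward to $E$.

These are equalities of homotopy classes. No coherence is assumed.

**Theorem A.**

(a) *Every $R$-valued transfer equals $r\cdot t$, where $r=\tau(*\to *)\in\pi_0R$. In particular, the Klein–Williams axioms characterize $t$ on all $\mathcal F$-fibrations, and their product axiom is redundant.*

(b) *Suppose stable homotopy classes $\tau(p):\Sigma^\infty_+B\to\Sigma^\infty_+E$ are given for all $\mathcal F$-fibrations. Suppose they are natural for homotopy pullback squares, are additive, and satisfy $\tau(\mathrm{id})=\mathrm{id}$ and $\tau(p\times p')=\tau(p)\wedge\tau(p')$. Then $\tau(p)=p^!$.*

### Functoriality

For $X\xrightarrow{p}Y\xrightarrow{q}Z$, the formula $(qp)^!=p^!q^!$ is known in the following cases; see [CCRY, §6.3] for a survey.

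* It holds for fiberwise compact ENRs [Do].
* It holds when $q$ is a bundle of compact manifolds [DWW, LM].
* It always holds on $\pi_0$ [KMR].

The general formula was disproved in October 2026. Naef and Stoll [NS2] gave a counterexample in rational cohomology. Lehner, Malkiewich and Naef [LMN], using work of Raptis [Ra], gave one detected by torsion in $\pi_1^s$. The latter paper raises the problem of a complete accounting of when functoriality holds.

Let $q:Y\to Z$ have finite base and finitely dominated fibers. A *base change* $q':Y'\to Z'$ will mean a pullback of $q$ to a finite space $Z'$. Say that **transfers compose over $q$** if $(q'p)^!=p^!q'^!$ for every base change $q'$ and every $p:X\to Y'$ with finitely dominated fibers.

Let $L_ZY$ be the fiberwise free loop space, and let $c:Y\to L_ZY$ be the inclusion of the constant loops. Let $\chi(q)$ be the fiberwise THH Euler characteristic, whose definition is recalled in §5. Put
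$$o(q)=\chi(q)-c_*t(q)\in\Gamma(Z;S_Z[L_ZY]).$$
This class vanishes exactly when $\chi(q)$ lies in the image of $c_*$.

**Theorem B.**

(a) *Transfers compose over $q$ if and only if the Lefschetz formula*
$$\operatorname{tr}(q'_!\varphi)=\operatorname{tr}(\varphi)\circ t(q')\quad\text{in }\Gamma(Z';M)\tag{L}$$
*holds for every base change $q'$, all local systems $V$ on $Y'$ and $M$ on $Z'$, and every $\varphi:V\to q'^*M\otimes V$. Here $\operatorname{tr}\varphi$ is viewed as a map $S_{Z'}[Y']\to M$. These conditions hold if $o(q)=0$.*

(b) *If the fibers of $q$ are connected with finite fundamental group, then transfers compose over $q$ if and only if $o(q)=0$.*

*In both parts it suffices to test fibrations $p$ with finite simply connected fibers.*

Sufficiency of $o(q)=0$ is the familiar direction, and is the mechanism behind the result for manifold bundles. The new content is necessity. Under the hypothesis of (b), every nonzero value of $o(q)$, torsion or not, produces an actual failure of functoriality. For infinite fundamental groups we claim only (a).

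The known counterexamples leave open whether some other extension of the smooth transfer is functorial. We exclude this without assuming any axioms beyond homotopy invariance.

**Theorem C.** *For each $n\ge4$ there are fibrations $X\xrightarrow{p}Y\xrightarrow{q}Z=S^1\times S^n\times S^1$ with finite fibers such that:*

1. *$p$ is a principal circle bundle, so $p^!=0$;*
2. *$qp$ is fiber homotopy equivalent to a smooth bundle of compact manifolds, possibly with boundary;*
3. *the identity of the spectrum $S^{n+2}$ factors through $(qp)^!$.*

*Hence, in every nonzero homology or cohomology theory, the transfer of smooth bundles has no homotopy invariant extension to fibrations with finite fibers that respects composition.*

The idea of using a circle bundle is due to Naef and Stoll. Properties 2 and 3 are new.

Our proofs are guided by the principle that stable $K$-theory is topological Hochschild homology [DM, HNS]. Proposition 3.2 and Lemma 6.3 are forms of this principle, and we prove both directly.

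## 2. Conventions

We work in the $\infty$-category of spaces and put $\mathrm{Sp}^B=\mathrm{Fun}(B,\mathrm{Sp})$, with unit $S$. We use the adjunctions $f_!\dashv f^*\dashv f_*$, base change and the projection formula [MS]. Pullbacks are often omitted from the notation, and $\hom$ denotes a mapping spectrum. A *pointed fibration* is one with a section. Its suspensions and smash products are taken fiberwise.

Local systems are the dualizable objects of $\mathrm{Sp}^B$. They are compact when $B$ is finitely dominated. If $f$ has finitely dominated fibers, then $f_!$ and $f_*$ preserve local systems, and $f_*$ preserves colimits. A map $\psi:V\to N\otimes V$, with $V$ a local system, has a trace $\operatorname{tr}\psi\in\Gamma(B;N)$. We use the known fact that $t$ is natural and additive; see [KW, §3] and [MS, §15.2].

For a pointed fibration $P\to B$, the diagonal gives a *tautological section* $x\in\Gamma(P;\Sigma^\infty P)$.

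**Lemma 2.1.** *For $N\in\mathrm{Sp}^B$, the map $e\mapsto e\circ x$ identifies $[\Sigma^\infty P,N]$ with the kernel of the restriction $\Gamma(P;N)\to\Gamma(B;N)$.*

*Proof.* We have $\Gamma(P;N)=[S_B[P],N]$ and $S_B[P]\simeq S\oplus\Sigma^\infty P$. ∎

For $P=B\times S^n$ we write $\theta$ for $x$. Thus $s\mapsto\theta\otimes s$ identifies $\Gamma(B;N)$ with the classes in $\Gamma(B\times S^n;S^n\otimes N)$ that vanish on $B\times *$.

**Lemma 2.2.** *Let $T$ be finitely dominated.*

(a) *Let $A,A'$ be finitely dominated retractive spaces over $T$. After enough suspensions, any map $\Sigma^\infty_TA\to\Sigma^\infty_TA'$ is induced by a map of retractive spaces, and any equivalence by an equivalence.*

(b) *If $V$ is a local system on $T$ and $k$ is large, then $\Sigma^kV\simeq\Sigma^\infty P$ for a pointed fibration $P\to T$ with finite simply connected fibers.*

*Proof.* (a) The retractive space $A$ is compact, and $\Omega^\infty_T\Sigma^\infty_TA'=\operatorname{colim}\Omega_T^k\Sigma_T^kA'$. After two suspensions the fibers over $T$ are simply connected, so a stable equivalence is an equivalence.

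(b) The $\infty$-groupoid of finite spectra is the sequential colimit, under suspension, of that of finite pointed spaces. A map into it from the compact space $T$ factors through a finite stage. ∎

## 3. The determinant of a transfer

Fix an $R$-valued transfer $\tau$, and put $r=\tau(*\to *)$. Only compactness of the bases is used in this section. So for $\tau=t$ the results also hold over finitely dominated bases.

### Coefficients

Let $T\to B$ be an $\mathcal F$-fibration. Call $\mathcal V\in\mathrm{Sp}^T$ *admissible* if $\mathcal V\simeq\Sigma^{-k}\Sigma^\infty_TA$ for a retractive space $A$ over $T$ such that $A\to B$ is an $\mathcal F$-fibration. Define
$$\tau(T;\mathcal V)=(-1)^k\big(\mathrm{ret}_*\tau(A)-\tau(T)\big)\in\Gamma(B;R\otimes S_B[T]),\tag{3.1}$$
where $\mathrm{ret}:A\to T$ is the retraction.

Additivity for $\Sigma_TA=T\cup_AT$ shows that suspending $A$ changes the sign of the bracket. By Lemma 2.2(a), the class (3.1) therefore depends only on the equivalence class of $\mathcal V$. It is compatible with base change. For a map $f:T\to T'$ of $\mathcal F$-fibrations over $B$, additivity for $T\sqcup T$, $A\cup_TA'$ and $A\cup_TT'$ gives
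$$\begin{gathered}\tau(T;S)=\tau(T),\qquad \tau(T;\mathcal V\oplus\mathcal V')=\tau(T;\mathcal V)+\tau(T;\mathcal V'),\\ f_*\tau(T;\mathcal V)=\tau(T';f_!\mathcal V).\end{gathered}\tag{3.2}$$

### Mapping tori

An automorphism $g$ of an admissible $\mathcal V$ has a mapping torus $\mathcal V_g\in\mathrm{Sp}^{T\times S^1}$. By Lemma 2.2(a), it is admissible over $B\times S^1$. Using Lemma 2.1, define $\det g$ by
$$\tau(T\times S^1;\mathcal V_g)=\tau(T;\mathcal V)+\theta\otimes\det g,\qquad \det g\in\Gamma(B;\Sigma^{-1}R\otimes S_B[T]).$$
We call $\det g$ the *circle component* of the class on the left.

The determinant is compatible with base change and with $f_!$. It is invariant under conjugation by equivalences and under $\Sigma^2$. It also satisfies
$$\det(g\oplus h)=\det g+\det h,\qquad \det(gh)=\det g+\det h.$$
For the last identity, form the family over $B\times(S^1\vee S^1)$ with monodromies $g$ and $h$. Then apply naturality to the two generating loops and their product.

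### Automorphisms close to the identity

Let $W\to B$ be a pointed $\mathcal F$-fibration with connected fibers. Put $T=S^1\wedge W$, with section $i:B\to T$. For a local system $V$ on $B$, the object $i_!V$ is admissible by Lemma 2.2(b). Loops in the fibers of $T$ act on $i_!V$, and this action identifies
$$[i_!V,i_!V']=[V,S_B[\Omega T]\otimes V'].$$

Let $\sigma:W\to\Omega T$ be the unit, and let $j:\Sigma^\infty W\to S_B[\Omega T]$ be the map $w\mapsto[\sigma(w)]-[1]$. For $\psi:V\to\Sigma^\infty W\otimes V'$, let
$$\psi^\#:i_!V\to i_!V'$$
correspond to $(j\otimes1)\psi$. Its pushforward to $B$ is zero, since the augmentation kills $j$.

When $V=V'$, the map $1+\psi^\#$ is invertible. Indeed, its cofiber is bounded below and has zero colimit over each $T_b$. Since $T_b$ is simply connected, a lowest nonzero homotopy group would survive to that colimit. So the cofiber vanishes.

Projecting $\det(1+\psi^\#)$ along $\Sigma^{-1}S_B[T]\to\Sigma^\infty W$ defines
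$$D(\psi)\in\Gamma(B;R\otimes\Sigma^\infty W).$$

**Lemma 3.1.**

1. *$D$ is compatible with base change and with pointed fiberwise maps $W\to W'$. It is unchanged by double suspension of $V$, and $D(0)=0$.*
2. *For $a:V'\to V$ and $b:V\to\Sigma^\infty W\otimes V'$, we have $D((1\otimes a)b)=D(ba)$.*
3. *Let $f:E\to W$ be a map of $\mathcal F$-fibrations over $B$. Let $\psi_f:S_B[E]\to\Sigma^\infty W\otimes S_B[E]$ be induced by $e\mapsto f(e)\wedge e$. Then $D(\psi_f)=f_*\tau(E)$.*

*Proof.* Part 1 follows from the properties of $\det$.

For part 2, put $\alpha=i_!a$ and $\beta=b^\#$. Then $\alpha\beta=((1\otimes a)b)^\#$ and $\beta\alpha=(ba)^\#$. Apply $\det$ to the classical identity
$$\begin{pmatrix}1&0\\ \beta&1\end{pmatrix}\begin{pmatrix}1&0\\0&1+\beta\alpha\end{pmatrix}\begin{pmatrix}1&-\alpha\\0&1\end{pmatrix}=\begin{pmatrix}1&-\alpha\\0&1\end{pmatrix}\begin{pmatrix}1+\alpha\beta&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \beta&1\end{pmatrix}.$$
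The same two elementary matrices occur on both sides, so their contributions cancel.

For part 3, consider the map over $B\times S^1$
$$\tilde f:E\times S^1\to T\times S^1,\qquad(e,s)\mapsto(s\wedge f(e),s).$$
At the basepoint of $S^1$, the object $\tilde f_!S$ restricts to $i_!S_B[E]$. Its monodromy corresponds to $e\mapsto[\sigma f(e)]\otimes e$, and so equals $1+\psi_f^\#$. By (3.2),
$$\tau(T\times S^1;\tilde f_!S)=\tilde f_*\tau(E\times S^1).$$
By naturality, the projection of the right side to $R\otimes\Sigma^\infty T$ is $\theta\otimes f_*\tau(E)$. ∎

**Proposition 3.2.** *For every $\psi:V\to\Sigma^\infty W\otimes V$, we have $D(\psi)=r\cdot\operatorname{tr}\psi$.*

*Proof.* After an even suspension, assume $V=\Sigma^\infty P$ as in Lemma 2.2(b). Put $M=V\otimes V^\vee$ and
$$u=1\otimes\mathrm{coev}:V\to M\otimes V.$$
There is a unique $\psi^\flat:M\to\Sigma^\infty W$ with $\psi=(\psi^\flat\otimes1)u$, and $\operatorname{tr}\psi=\psi^\flat(\mathrm{id}_V)$. Over $P$ we have the tautological section $x:S\to V$. Let $\varepsilon:M\to V$ be evaluation at $x$.

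By Lemma 2.2 we can choose an even $n\ge2$ with the following properties:

* $S^n\otimes M=\Sigma^\infty Q$ for a pointed fibration $Q\to B$ with finite connected fibers;
* $S^n\otimes\psi^\flat$ is induced by a pointed map $Q\to S^n\wedge W$;
* after base change to $P$, the map $S^n\otimes\varepsilon$ is induced by a pointed map $Q\to S^n\wedge P$.

Over $B\times S^n$, consider $\theta\otimes u:V\to\Sigma^\infty Q\otimes V$. It vanishes on $B\times *$. Hence
$$D(\theta\otimes u)=\theta\otimes e$$
for a unique $e\in\Gamma(B;R\otimes M)=[V,R\otimes V]$.

Apply Lemma 3.1(1) to $Q\to S^n\wedge W$ and to the map $W\to S^n\wedge W$, $w\mapsto\theta\wedge w$. This gives
$$\theta\otimes\psi^\flat(e)=D(\theta\otimes\psi)=\theta\otimes D(\psi).$$
Thus $D(\psi)=\psi^\flat(e)$, and it remains to show that $e=r\cdot\mathrm{id}_V$.

Work over the finite base $P\times S^n$. We have $(\varepsilon\otimes1)u=1\otimes x:V\to V\otimes V$. Therefore
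$$\theta\otimes(e\circ x)=D(\theta\otimes1\otimes x)=D(\theta\otimes x)=r\cdot\theta\otimes x.$$
The first equality is Lemma 3.1(1). The second is Lemma 3.1(2), with $V'=S$, $a=x$ and $b=\theta\otimes1_V$. The third is Lemma 3.1(3) for the identity fibration, whose transfer is $r$, and the section $f=\theta\wedge x$.

So $e\circ x=r\cdot x$. Lemma 2.1 now gives $e=r\cdot\mathrm{id}_V$. ∎

## 4. Proof of Theorem A

**(a)** Given $E\to B$, pull back to $B\times S^2$. Take $W=S^2\wedge E_+$ and $f(e)=\theta\wedge e$. By Lemma 3.1(3) and Proposition 3.2,
$$\theta\otimes\tau(E)=D(\psi_f)=r\cdot\operatorname{tr}\psi_f=r\cdot\theta\otimes t(p).$$
Lemma 2.1 gives $\tau(E)=r\cdot t(p)$. The naturality axiom of [KW] is adjoint to ours, and their normalization axiom says that $r=1$.

**(b)** For a stable cohomotopy class $\xi\in\pi^l(E)=[S_B[E],S^l]$, put
$$\textstyle\int\xi=\xi\circ\tau(p)\in\pi^l(B).$$
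We claim that there is a unique $s(E)\in\Gamma(B;S_B[E])$ such that
$$\xi\circ s(E)=\textstyle\int\xi\tag{4.1}$$
for every class $\xi$ on every pullback $E'\to B'$ of $E$ to a finite base.

Choose $P$ with $\Sigma^\infty P=S^k\otimes S_B[E]^\vee$, as in Lemma 2.2(b). Its tautological section is a class $\xi_P\in\pi^k(P\times_BE)$ that vanishes over the section $B\to P$. By Lemma 2.1, exactly one $s(E)$ satisfies (4.1) for $\xi_P$.

Equation (4.1) is preserved by pullback. By the product and normalization axioms and Lemma 2.1, it holds for $\xi$ if and only if it holds for $\theta\otimes\xi$. The map $S^m\times P\to S^m\wedge P$ is stably split surjective over $B$, and it pulls $\xi_{S^m\wedge P}$ back to $\theta\otimes\xi_P$. So (4.1) holds for every $\xi_{S^m\wedge P}$.

Now let $\xi\in\pi^l(E')$ be arbitrary. For large $n$, Lemma 2.2(a) shows that $\theta\otimes\xi$ is pulled back from a tautological class along a map $B'\times S^n\to S^{n+l-k}\wedge P$ over $B$. This proves the claim.

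By uniqueness, $s$ is natural and additive, and $s(*)=1$. Part (a) gives $s=t$. Hence $\xi\circ\tau(p)=\xi\circ p^!$ for all $p$ and $\xi$.

Apply this to $\mathrm{id}_K\times p$, where $K$ is a finite pointed complex and $\xi$ comes from a Spanier–Whitehead duality $\Sigma^\infty K\otimes\Sigma^\infty_+E\to S^k$. By the product axiom, the two sides are the adjoints of $\tau(p)$ and $p^!$ under this duality. So $\tau(p)=p^!$. ∎

## 5. Composition and the Lefschetz formula

Let $q:Y\to Z$ be as in Theorem B. Write $Y^2=Y\times_ZY$, with projections $\mathrm{pr}_1,\mathrm{pr}_2$ and diagonal $\Delta$. For $K\in\mathrm{Sp}^{Y^2}$ put
$$H(K)=q_!\Delta^*K.$$
Limits over the fibers of $q$ commute with colimits. Restriction to the diagonal therefore gives a map, natural in $K$,
$$\rho:q_*\mathrm{pr}_{2!}K\simeq q_!\mathrm{pr}_{1*}K\longrightarrow H(K).$$

For $K_0=\Delta_!S$ we have $\mathrm{pr}_{2!}K_0=S$ and $H(K_0)=S_Z[L_ZY]$. Define
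$$\chi(q)=\rho(1)\in\Gamma(Z;S_Z[L_ZY]).$$
This is the fiberwise Reidemeister trace of the identity, also called the fiberwise THH Euler characteristic (compare [LM, NS1]). We use only the definition just given. It is compatible with base change. The constant loop map is induced by the unit $S\to\Delta^*\Delta_!S$.

Let $V$ and $M$ be local systems on $Y$ and $Z$ respectively. By adjunction, maps $\varphi:V\to M\otimes V$ correspond bijectively to maps $\hat\varphi:K_0\to M\otimes(V\boxtimes V^\vee)$. Define the *character*
$$\mathrm{ch}(\varphi):H(K_0)\xrightarrow{H(\hat\varphi)}M\otimes q_!(V\otimes V^\vee)\longrightarrow M,$$
where the second map is evaluation followed by $q_!S\to S$.

**Lemma 5.1.** $\ \mathrm{ch}(\varphi)\circ o(q)=\operatorname{tr}(q_!\varphi)-\operatorname{tr}(\varphi)\circ t(q)$.

*Proof.* By the definition of $\hat\varphi$, the restriction of $\mathrm{ch}(\varphi)$ to the constant loops is $\operatorname{tr}\varphi$. It remains to show that $\mathrm{ch}(\varphi)\chi(q)=\operatorname{tr}(q_!\varphi)$.

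We have $(q_!V)^\vee=q_*V^\vee$, and
$$q_*\mathrm{pr}_{2!}(M\otimes V\boxtimes V^\vee)=M\otimes q_!V\otimes q_*V^\vee.$$
Under this identification, $q_*\mathrm{pr}_{2!}\hat\varphi$ sends $1$ to the section representing $q_!\varphi$.

The map $\rho$ followed by evaluation is the duality pairing $q_!V\otimes q_*V^\vee\to S$. Indeed, on the term $V_y$ of the colimit $q_!V$, both are the composite
$$V_y\otimes q_*V^\vee\to V_y\otimes V_y^\vee\to S,$$
naturally in $y$. Naturality of $\rho$ now gives the assertion. ∎

Take $V=S$, $M=S_Z[Y]$ and $\varphi$ the unit. Then $\mathrm{ch}(\varphi)$ is a retraction of $c_*$ that sends $\chi(q)$ to $t(q)$. Thus $o(q)=0$ exactly when $\chi(q)$ lies in the image of $c_*$.

### Proof of Theorem B(a)

By Lemma 5.1, $o(q)=0$ implies (L).

*The formula (L) implies that transfers compose.* Rename a given base change $q$. For $p:X\to Y$, take $V=S_Y[X]$ and $M=q_!V=S_Z[X]$. Let $\varphi$ be the diagonal of $V$ followed by the unit $V\to q^*M$ in the first factor.

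Then $q_!\varphi$ is the diagonal of $S_Z[X]$, and $\operatorname{tr}\varphi$ is adjoint to $q_!t(p)$. So (L) reads $t(qp)=q_!t(p)\circ t(q)$. Pushing forward to a point gives $(qp)^!=p^!q^!$.

*The converse.* Assume that the composition formula holds for all base changes and all $p$ with finite simply connected fibers. Rename a given base change $q$, and let $\varphi:V\to M\otimes V$ be given.

Choose $P\to Z$ with $\Sigma^\infty P=S^n\otimes M^\vee$ and $n\ge2$. Over $P$ there is a tautological map $M\to S^n$. By Lemma 2.1 it detects every element of $\Gamma(Z;M)$. Both sides of (L) are natural in $M$ and under base change, so we may assume that $M=S^n$.

Apply §3 with $\tau=t$, base $Y$ and $W=Y\times S^n$. Write the mapping torus of $1+\varphi^\#$ as $\Sigma^{-k}\Sigma^\infty X$, where $k$ is even and $X$ is retractive over $Y\times S^1\times S^{n+1}$. By Lemma 2.2 we may arrange that each fiber of
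$$p:X\to Y\times S^1$$
is the wedge of $S^{n+1}$ with a finite simply connected space. Let $\kappa:X\to S^{n+1}$ be the retraction followed by the projection. Put $q'=q\times\mathrm{id}_{S^1}$.

By (3.1) and Proposition 3.2, the circle component of $\kappa\circ p^!$ is $\operatorname{tr}\varphi\in\pi^n(Y)$. The term subtracted in (3.1) does not contribute, since it is constant in the circle direction. As $q'^!=q^!\wedge\mathrm{id}$, the circle component of $\kappa\circ p^!q'^!$ is $\operatorname{tr}(\varphi)\circ q^!$.

Now regard the same retractive space as a family over $Z\times S^1$. Pushforward along $Y\times S^{n+1}\to Z\times S^{n+1}$ takes $i_!V$ to $i_!q_!V$, and takes $\varphi^\#$ to $(q_!\varphi)^\#$. By (3.2) and Proposition 3.2, the circle component of $\kappa\circ(q'p)^!$ is $\operatorname{tr}(q_!\varphi)$.

The equality $(q'p)^!=p^!q'^!$ therefore gives (L). ∎

## 6. Characters detect the obstruction

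We now prove Theorem B(b). We may assume that $Z$ is connected. Let $G$ be the fundamental group of the fibers, which is finite.

**Lemma 6.1.** *There is a finite space $Z'\to Z$ such that:*

* *the map $\Gamma(Z;N)\to\Gamma(Z';N)$ is injective for every $N\in\mathrm{Sp}^Z$;*
* *for some $d\ge1$, the pullback $Y'$ has a finite covering that restricts, on each fiber of $q'$, to $d$ copies of the universal cover.*

*Proof.* If $G=1$, take $Z'=Z$. In general, let $\Pi\to Z$ be the fiberwise fundamental groupoid of $Y$, with fiber $BG$. A point of $\Pi_z$ determines a universal cover of $Y_z$. So the required covering exists after pullback to the fibration $C_d\to Z$ with fibers $(\Pi_z^d)_{h\Sigma_d}$.

The fiber of $S_Z[\Pi]\to S$ has finite homotopy groups, and $Z$ is finite. Hence every sufficiently divisible integer $d$ lifts to $\Gamma(Z;S_Z[\Pi])$. Such a lift is a section of the fibration $Q_d\to Z$ whose fibers are the degree $d$ components of $\Omega^\infty\Sigma^\infty_+\Pi_z$.

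The natural map $C_d\to Q_d$ is a fiberwise homology isomorphism in a range that tends to infinity with $d$. This is the Barratt–Priddy–Quillen–Segal theorem [Se], combined with homological stability for $G\wr\Sigma_d$ [HW, Proposition 1.6]. For large divisible $d$, the section of $S_Z[Q_d]\to S$ therefore lifts to $S_Z[C_d]$.

By compactness it lifts further to $S_Z[Z']$ for some finite $Z'\to C_d$. Thus $S_Z[Z']\to S$ has a section, which gives the injectivity. ∎

The hypothesis that transfers compose passes to $q'$, and $o(q')=0$ implies $o(q)=0$. So we may replace $Z$ by $Z'$.

Let $u$ be the covering of $Y$ given by the lemma, and put $U=u_!S$. This is a self-dual local system. Call $K\in\mathrm{Sp}^{Y^2}$ *good* if its restriction to each $Y_z\times Y_z$ lies in the thick subcategory generated by $U\boxtimes U^\vee$. Good objects are local systems.

**Lemma 6.2.** *There is a map $\alpha:K_0\to K$, with $K$ good, that induces an injection $\Gamma(Z;H(K_0))\to\Gamma(Z;H(K))$.*

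*Proof.* The map $g:Y^2\to\Pi\times_Z\Pi$ has simply connected fibers. Starting from $K_0$, define
$$K_{j+1}=\operatorname{fib}(K_j\to g^*g_!K_j).$$
We show by induction that $K_j$ is $j$-connective and has compact restriction to each $Y_z\times Y_z$. Both statements hold for $K_0$.

Since the fibers of $g$ are simply connected, the Atiyah–Hirzebruch spectral sequence shows that $K_j\to g^*g_!K_j$ is bijective on $\pi_j$ and surjective on $\pi_{j+1}$. So $K_{j+1}$ is $(j+1)$-connective.

Over each $z$, the object $g_!K_j$ is a compact $S[G\times G]$-module. It therefore lies in the thick subcategory generated by the free module. As $U\boxtimes U^\vee$ is a sum of copies of the pullback of the free module, $g^*g_!K_j$ is good. It is then compact over $Y_z\times Y_z$, and hence so is $K_{j+1}$.

Choose $j>\dim Z$ and put $K=\operatorname{cofib}(K_j\to K_0)$. This is a finite extension of good objects, so it is good. Since $H(K_j)$ is $j$-connective, $\Gamma(Z;H(K_j))=0$. The injectivity follows. ∎

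Let $K$ be good. For $f:Z'\to Z$ and local systems $V,V'$ on $Z'\times_ZY$, define a local system on $Z'$ by the fiberwise mapping spectra
$$M_K(V,V')=\hom_{Y_z\times Y_z}(K,\,V'\boxtimes V^\vee).$$
It is contravariant in $V$ and covariant in $V'$. Put $N_K=H(K)^\vee$. Restriction to the diagonal, followed by evaluation, gives a map
$$\mathrm{Tr}:M_K(V,V)\to f^*N_K.$$

**Lemma 6.3.** *There are a finite space $f:Z'\to Z$ and a local system $V$ on $Z'\times_ZY$ such that the adjoint $f_!M_K(V,V)\to N_K$ has a section.*

*Proof.* Put $V_n=\bigoplus_{|i|\le n}(\Sigma^{2i}U)^{\oplus n}$. Let $f_n:\mathcal B_n\to Z$ have as its fiber over $z$ the space of local systems on $Y_z$ that are equivalent to $V_n|_{Y_z}$. It has a section, given by $V_n$. Adding the complement of $V_n$ in $V_{n+1}$ gives maps $\mathcal B_n\to\mathcal B_{n+1}$ over and under $Z$. Let $\mathcal B_\infty$ be their colimit.

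Let $\mathbf V_n$ be the tautological local system on $\mathcal B_n\times_ZY$. Using inclusions of matrix blocks, form
$$\Phi_K=\operatorname*{colim}_n f_{n!}M_K(\mathbf V_n,\mathbf V_n).$$
The maps $\mathrm{Tr}$ are compatible with block inclusions, so they give
$$\Theta:\Phi_K\to S_Z[\mathcal B_\infty]\otimes N_K.$$

**Claim.** $\Theta$ is an equivalence.

Assume the claim. The section of $\mathcal B_\infty\to Z$ then gives a section of $\Phi_K\to N_K$. Since $N_K$ is compact, this section factors through some $f_{n!}M_K(\mathbf V_n,\mathbf V_n)$. It then factors through $f_!M_K(V,V)$ for some finite $Z'\to\mathcal B_n$, where $V$ is the pullback of $\mathbf V_n$. This proves the lemma.

The claim can be checked on fibers, so take $Z=*$. As $\Theta$ is a natural transformation of exact functors of $K$, it suffices to treat $K=U\boxtimes U^\vee$. Dropping $K$ from the notation, we then have
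$$M(V,V')=\hom(U,V')\otimes\hom(V,U),\qquad N=\hom(U,U),$$
and $\mathrm{Tr}$ is composition.

*Step 1: conjugation invariance.* Let $A\to\mathcal B_n$ classify a family $V$, let $L\in\mathrm{Sp}^A$, and let $C$ be a finite sum of even shifts of $U$. Consider a map $m:L\to M(V\oplus C,V\oplus C)$. Placing $C$ among the summands of $V_{n'}/V_n$, for large $n'$, gives a homotopy class
$$[m]:\operatorname{colim}_AL\to\Phi.$$
It is additive in $m$.

It is also unchanged if $m$ is conjugated by an automorphism of the family. Indeed, such an automorphism is a self-homotopy of the classifying map $A\to\mathcal B_{n'}$, and transport along this homotopy is conjugation. In particular, $[m]$ does not depend on where $C$ is placed.

*Step 2: the trace property.* Write the two functorialities of $M$ as left and right multiplication. We show that
$$[am]=[ma]\qquad\text{for }m:L\to M(V,C)\text{ and }a:C\to V.\tag{6.1}$$

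First let $m':L\to M(C,V)$ be arbitrary. Adjoin a second copy $C'$ of $C$, and let $e:C'\to C$ be the identity. Then $(1+e)m'(1-e)=m'-m'e$, so $[m'e]=0$. Interchanging $C$ and $C'$ gives $[m']=0$.

Now
$$(1+a)m(1-a)=m+am-ma-ama.$$
The last term takes values in $M(C,V)$, so its class vanishes. This proves (6.1).

*Step 3: surjectivity.* For even $k$, put $C=\Sigma^{-k}U$, and let $\iota:S^{-k}\to\hom(U,C)$ be the canonical element. The map
$$s_k=\iota\otimes1:\ N=S^{-k}\otimes\hom(C,U)\longrightarrow M(C,C)$$
is a section of $\mathrm{Tr}$. Taking $A=\mathcal B_n$ and $L=N$ gives
$$\sigma_{n,k}=[s_k]:\Sigma^\infty_+\mathcal B_n\otimes N\to\Phi.$$
By Step 1, $\sigma_{n+1,k}$ restricts to $\sigma_{n,k}$. The composite $\Theta\sigma_{n,k}$ is induced by $\mathcal B_n\to\mathcal B_\infty$. Hence $\Theta$ is surjective on homotopy groups.

*Step 4: injectivity.* Naturally in $V$, we have
$$\hom(U,V)=\operatorname*{colim}_{k\text{ even}}\Sigma^{-k}\Sigma^\infty\mathrm{Map}(\Sigma^{-k}U,V).$$
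Moreover, $\Sigma^\infty$ is naturally a retract of $\Sigma^\infty_+$ on pointed spaces.

It follows that each element of $\pi_*\Phi$ lies in the image of a map $[am]$ of the following form, for some $n$ and $C=\Sigma^{-k}U$. The space $A$ consists of pairs $(V\in\mathcal B_n,\ a:C\to V)$, and
$$m=\iota\otimes1:\ L=S^{-k}\otimes\hom(V,U)\to M(V,C).$$
By (6.1), $[am]=[ma]$. The map $ma$ factors through $s_k$, so $[ma]$ factors through $\sigma_{n,k}$.

Thus every element of $\pi_*\Phi$ has the form $\sigma_{n,k}(y)$. If $\Theta$ kills it, then $y$ dies in $\pi_*(\Sigma^\infty_+\mathcal B_{n'}\otimes N)$ for some $n'\ge n$. Therefore $\sigma_{n,k}(y)=\sigma_{n',k}(y)=0$. This proves the claim. ∎

### Proof of Theorem B(b)

By part (a), it remains to show that (L) implies $o(q)=0$. Choose $\alpha:K_0\to K$ as in Lemma 6.2. Regard $H(\alpha)o(q)$ as a map
$$o_K:N_K\to S.$$
Choose $f:Z'\to Z$ and $V$ as in Lemma 6.3, and put $M=M_K(V,V)^\vee$.

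Over $Z'$ there is a tautological map $m:K\to M\otimes(V\boxtimes V^\vee)$. The composite $m\alpha$ equals $\hat\varphi$ for some $\varphi:V\to M\otimes V$. The dual of $\mathrm{Tr}$ is $H(m)$ followed by evaluation. Hence, in $[M_K(V,V),S]=\Gamma(Z';M)$,
$$f^*o_K\circ\mathrm{Tr}=\mathrm{ch}(\varphi)\circ o(q').$$
The right side vanishes by Lemma 5.1 and (L).

So $o_K$ vanishes after precomposition with the split surjection $f_!M_K(V,V)\to N_K$. Thus $o_K=0$, and Lemma 6.2 gives $o(q)=0$. ∎

## 7. Proof of Theorem C

### Construction

Let $\mathbb T$ be the circle group, and put $F=\mathbb{CP}^n\vee S^{n+1}$. Let
$$h:\widetilde F=S^{2n+1}\cup_{\mathbb T}(S^{n+1}\times\mathbb T)\to F$$
be the principal $\mathbb T$-bundle that is the Hopf bundle over $\mathbb{CP}^n$ and is trivial over $S^{n+1}$.

A nullhomotopy of $\mathbb T\subset S^{2n+1}$ gives a map $\ell:\mathbb T\to\Omega\mathbb{CP}^n$ such that the holonomy along $\ell(z)$ is the rotation $\mathrm{rot}_z$. Let $\sigma:S^n\to\Omega S^{n+1}$ be the unit.

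Put $B=\mathbb T\times S^n$, and let $i:B\to B\times F$ be the basepoint section. Using the action of loops, define an endomorphism of $i_!S$ by
$$g_{(z,w)}=1+(\sigma(w)-1)\circ\ell(z).$$
It pushes forward to the identity over $B$, and $F$ is simply connected. So it is invertible, as in §3.

Put $Z=B\times S^1$. By Lemma 2.2(a), the mapping torus of $g$ is $\Sigma^{-k}\Sigma^\infty Y$ for a retractive space $Y$ over $Z\times F$, with $k>n$ even, such that $q:Y\to Z$ has fiber $F\vee S^k$. Let $p:X\to Y$ be the pullback of $h$ along $Y\to F$.

A principal circle bundle has a nowhere vanishing vertical vector field, so its transfer is zero; see [NS2, §3]. This is property 1.

### The transfer of the composite

Put $W=S^n\wedge\mathbb T_+$ and $T=S^1\wedge W$. Collapsing $S^{2n+1}$ gives a map $\kappa:\widetilde F\to T$. We also write $\kappa$ for the composite $X\to\widetilde F\to T$.

The retractive space $X$ over $Z\times\widetilde F$ represents the $k$-fold suspension of the mapping torus of $h^*g$. We compute $\kappa_!h^*g$. Base change gives
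$$\kappa_!h^*i_!S=i_!\Sigma^\infty_+\mathbb T,$$
where $i$ on the right is the basepoint section of $B\times T$.

Loops in $\mathbb{CP}^n$ lift to paths in $S^{2n+1}$, which $\kappa$ collapses. So $\ell(z)$ acts as $i_!\mathrm{rot}_z$. The loop $\sigma(w)$ acts as $1+\psi_f^\#$, where $f(a)=w\wedge a$, exactly as in the proof of Lemma 3.1(3). Therefore
$$\kappa_!h^*g=1+(\psi_f\circ\mathrm{rot})^\#.\tag{7.1}$$

By (3.2) and Proposition 3.2, the circle component of $\kappa\circ(qp)^!$ is
$$\operatorname{tr}(\psi_f\circ\mathrm{rot})=\theta\otimes\mu.$$
Here $\mu:\Sigma^\infty_+\mathbb T\to\Sigma^\infty_+\mathbb T$ is the trace, in the variable $a$, of the map $(z,a)\mapsto(za,za)$.

Let $v$ generate $H_1(\mathbb T)$. On homology, the map $(z,a)\mapsto(za,za)$ sends
$$v\otimes1\mapsto v\otimes1+1\otimes v,\qquad v\otimes v\mapsto0.$$
Taking the trace in the second factor gives $\mu_*v=v$. Consequently $\kappa\circ(qp)^!$ sends the fundamental class of $Z$ to a generator of $H_{n+2}(T)$.

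The top cell of a product of spheres splits off stably. Combining this splitting with the collapse $T\to S^{n+2}$, we get a composite
$$S^{n+2}\to\Sigma^\infty_+Z\xrightarrow{(qp)^!}\Sigma^\infty_+X\to S^{n+2}$$
of degree $\pm1$. This proves property 3.

### Smoothing

Let $\mathrm{Wh}(E)$ be the cofiber of the unit $\Sigma^\infty_+E\to A(E)$ of Waldhausen's $A$-theory. We use two published results.

* A fibration over a finite base with finite fibers is equivalent to a smooth bundle of compact manifolds if its $A$-theory Euler characteristic lifts fiberwise along the unit [DWW, §12].
* If $E$ is $n$-connected, then $\mathrm{Wh}(E)\to\mathrm{Wh}(*)$ is at least $2n$-connected [G, Corollary 3.3]; see also [KW, §7].

Each fiber $X_z$ of $qp$ is obtained from $S^{2n+1}$ by attaching cells of dimensions $n+1$, $n+2$, $k$ and $k+1$. It is therefore $n$-connected. Since $\dim Z=n+2\le2n-2$, the map
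$$\Gamma(Z;\,z\mapsto\mathrm{Wh}(X_z))\to\Gamma(Z;\mathrm{Wh}(*))$$
is injective. So it suffices to show that the Euler characteristic has zero image in the target.

Its image in $\Gamma(Z;A(*))$ is the $K$-theory class of the local system $S_Z[X]$. This local system is the sum of the constant system $\Sigma^\infty_+\widetilde F$ and the $k$-fold suspension of the pushforward to $Z$ of the mapping torus of (7.1).

The automorphism (7.1) pushes forward to the identity of the constant system $\Sigma^\infty_+\mathbb T$. Thus $S_Z[X]$ is constant. Its class is an integer multiple of the unit, and so vanishes in $\Gamma(Z;\mathrm{Wh}(*))$. This proves property 2.

Finally, take a nonzero homology or cohomology theory and a homotopy invariant extension of the smooth transfer. By properties 1 and 2, the extension agrees with the Becker–Gottlieb transfer on both $p$ and $qp$. It is therefore zero on $p$ and, by property 3, nonzero on $qp$. Whatever its value on $q$, it does not respect composition. ∎
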